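# False local minima in vector ARMA and ARMAX estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Åström and Söderström proved in 1974 that the limiting Gaussian likelihood of a correctly specified scalar ARMA model has no false local optimum. We prove this for vector ARMA models of every dimension and all orders, with no coprimeness or genericity assumption. We also answer the corresponding question for scalar ARMAX models, which Ljung's textbook records as open. A model structure is free of false local minima, for all true systems and open-loop inputs, exactly when its autoregressive order or its moving-average order is at most one.

## 1. Introduction

ARMA models are usually fitted by local minimization of a nonconvex criterion, the negative Gaussian log-likelihood or the prediction-error variance. Suppose the model is correct and the sample is infinite. Can this criterion have a *false* local minimum, one that is not global?

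### Previous results

- **Scalar ARMA.** Every stationary point is a global minimum (Åström and Söderström [2]).
- **Special vector models.** Autoregression is least squares. Stoica and Söderström [12] treated pure vector moving averages. Simpson and Diehl [10] recently proved unimodality when the system matrices are known and only the Kalman gain is estimated. To my knowledge, the mixed vector ARMA case has remained open.
- **Scalar ARMAX.** Ljung [8, §10.5] records that it is not known whether false local minima exist. Sufficient conditions for their absence include a large signal-to-noise ratio and positive realness [11, 5, 15]. For the different, output-error structure, false minima are known to exist [11, 4].
- **Related state-space problems.** Minimal stationary points of full order are globally optimal in matrix $H^2$ approximation [3] and in LQG control [13]; see also [7]. Zheng and Tang [14] recently proved that full-order continuous-time LQG control has no false local minimum.

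The state-space results optimize over all systems of a given McMillan degree. VARMA$(p,q)$ models in dimension $m$ have codimension $m^2|p-q|$ among systems of degree $m\max(p,q)$. Lag restrictions of this kind can create false minima, as Theorem 4(c) shows.

### Method

Our argument has parallels with the approach of Al-Sadoon and Zwiernik [1] to identification in rational expectations models. They write observational equivalence as an infinite Wiener–Hopf system that is linear in the parameters. They then show that finitely many of its equations imply the rest, and count the solutions by a Hankel rank. They do not study local optima.

We work with the likelihood equations. After multiplication by an anticausal Wiener–Hopf factor, these are a finite section of the Wiener–Hopf equations for the best predictor. At an identified parameter, a Hankel rank count shows that the finite section implies the whole system. At an unidentified parameter, moving along the equivalence class, which is affine as in [1], supplies the missing equations.

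## 2. Setting and results

Let $w_t=(y_t',u_t')'$ be zero-mean and weakly stationary, with output $y_t\in\mathbb R^m$ and input $u_t\in\mathbb R^l$. We allow $l=0$ and put $k=m+l$. The span of a random vector means the span of its components in $L^2$.

Let $\mathcal F_t$ be the closed span of $\{w_s:s\le t\}$, and let $P_t$ be the orthogonal projection onto it. Throughout we assume that $w_t-P_{t-1}w_t$ has nonsingular covariance. Equivalently:

**(R)** No nontrivial finite linear combination of the components of $w_t,w_{t+1},\dots$ lies in $\mathcal F_{t-1}$.

Put $e_t=y_t-P_{t-1}y_t$ and $\Sigma_*=Ee_te_t'$.

Fix orders $p,q\ge0$ and $r\ge1$, where $r$ is irrelevant if $l=0$. With $z$ the lag operator, the model is

$$A(z)y_t=B(z)u_t+C(z)\varepsilon_t,\tag{1}$$

$$A=I+\sum_{i=1}^pA_iz^i,\qquad B=\sum_{i=1}^rB_iz^i,\qquad C=I+\sum_{i=1}^qC_iz^i.$$

A square matrix polynomial is *stable* if its determinant has no zero in $|z|\le1$. The parameter space $\Theta$ is the open set on which $C$ is stable. The results also hold on the open subset where $A$ is stable too.

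For $\theta\in\Theta$, equation (1) defines a stationary residual $\varepsilon_t=\varepsilon_t(\theta)$ with covariance $\Sigma(\theta)$. The criterion is either

$$L(\theta)=\log\det\Sigma(\theta)\qquad\text{or}\qquad L(\theta)=\operatorname{tr}\Lambda\Sigma(\theta),\quad\Lambda\succ0\text{ fixed}.$$

The first is the limiting Gaussian criterion with the noise covariance concentrated out. When using it, we put $\Lambda=\Sigma(\theta)^{-1}$.

Since $y_t-\varepsilon_t\in\mathcal F_{t-1}$, we have

$$\Sigma(\theta)=\Sigma_*+\operatorname{Cov}(\varepsilon_t-e_t).\tag{2}$$

Call $\theta$ **exact** if $\varepsilon_t(\theta)=e_t$. The model is **correctly specified** if it has an exact point $\theta_*=(A_*,B_*,C_*)$. By (2), the global minima are then precisely the exact points.

Call $\theta$ **identified** if no other point of $\Theta$ has the same residual. For mixed VARMA models this is Hannan's condition [6]: $A,C$ are left coprime and $[A_p\ C_q]$ has rank $m$. We will not need that description.

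**Theorem 1 (vector ARMA).** *Let $l=0$ and let the model be correctly specified. For all $m,p,q$:*

*(a) Every local minimum of $L$ is global.*

*(b) Every identified stationary point is a global minimum.*

*In contrast to the scalar case, "identified" cannot be dropped from (b), even for $m=2$ and $p=q=1$.*

The true orders may be smaller than $(p,q)$, and $\theta_*$ need not be identified.

Theorem 1 follows from a general criterion. Define the Hankel rank

$$\rho=\dim P_0\operatorname{span}\{y_t\ (t>q-p),\ \ u_t\ (t>q-r)\}.$$

**Theorem 2.** *The following hold without assuming correct specification.*

*(a) If $\rho\le mp+l(r-q)$, every identified stationary point is exact.*

*(b) Let $\theta$ be unidentified. If $\nabla L$ vanishes at all points near $\theta$ that have the same residual as $\theta$, then $\theta$ is exact. In particular, every unidentified local minimum is exact.*

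**Corollary 3 (vector ARMAX).** *Every local minimum is exact in each of the following cases.*

*(i) The model is correctly specified, and $D(z)u_t\perp\mathcal F_{t-1}$ for a matrix polynomial $D$ with $D(0)=I$ and $\deg D\le r-q$. This includes white open-loop inputs when $r\ge q$.*

*(ii) $p=q=r$ and $\dim P_0\operatorname{span}\{w_t:t\ge1\}\le mp$. Feedback is allowed.*

For the last theorem let $m=l=1$. An *open-loop system* is one of the form $A_*y_t=B_*u_t+C_*e_t$, of orders at most $(p,q,r)$. Here $A_*$ and $C_*$ are stable, and $u$ is uncorrelated with the white noise $e$ at all leads and lags.

**Theorem 4 (scalar ARMAX).**

*(a) If $\min(p,q)\le1$, every stationary point is a global minimum, for every open-loop system and input.*

*(b) For every $p,q\ge2$ and $r\ge1$, there are an identified open-loop system and an input with positive rational spectral density for which $L$ has a false local minimum.*

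*(c) For $p=q=3$ and $r=1$, the input in (b) can be white.*

*The false minima persist under small perturbations of the true system.*

The case $q\le1$ of (a) is the known positive-real argument (cf. [5, 15]). It is included to complete the classification.

## 3. The score as a finite Wiener–Hopf section

Fix $\theta$ and collect its regressors in

$$\varphi_t=(y_{t-1}',\dots,y_{t-p}',\,u_{t-1}',\dots,u_{t-r}',\,\varepsilon_{t-1}',\dots,\varepsilon_{t-q}')'.$$

This vector has $d=mp+lr+mq$ components. Let $\mathcal R_t=\operatorname{span}\varphi_t\subset\mathcal F_{t-1}$. Write the parameter as the $m\times d$ matrix

$$\theta=(-A_1,\dots,-A_p,B_1,\dots,B_r,C_1,\dots,C_q).$$

Then (1) reads

$$\varepsilon_t=y_t-\theta\varphi_t.\tag{3}$$

Expand $C(z)^{-1}=\sum_{j\ge0}\Psi_jz^j$, where the $\Psi_j$ decay geometrically, and define

$$\xi_t=\sum_{j\ge0}\Psi_j'\Lambda\varepsilon_{t+j}.\tag{4}$$

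With $C_0=I$, this process solves the forward-looking equation

$$\sum_{i=0}^qC_i'\xi_{t+i}=\Lambda\varepsilon_t.\tag{5}$$

**Lemma 5.**

*(i) A point $\tilde\theta\in\Theta$ has the same residual as $\theta$ if and only if $(\tilde\theta-\theta)\varphi_t=0$. Hence $\theta$ is identified if and only if $\dim\mathcal R_t=d$.*

*(ii) $\theta$ is stationary if and only if $\xi_t\perp\mathcal R_t$.*

*(iii) $\theta$ is exact if and only if $\xi_t\perp\mathcal F_{t-1}$.*

*Proof.* (i) Since $\tilde C$ is stable, the residuals agree if and only if $\varepsilon$ satisfies (1) with parameter $\tilde\theta$. This says $\varepsilon_t=y_t-\tilde\theta\varphi_t$. Subtract (3). The second assertion follows because $\Theta$ is open.

(ii) Differentiating (1) in a direction $\Delta$ gives $C(z)\dot\varepsilon_t=-\Delta\varphi_t$. By stationarity of the processes,

$$\dot L=-2E[\varepsilon_t'\Lambda\,C(z)^{-1}\Delta\varphi_t]=-2E[\xi_t'\Delta\varphi_t].\tag{6}$$

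The matrix $\Delta$ is arbitrary.

(iii) Since $y_t-\varepsilon_t\in\mathcal F_{t-1}$, exactness means $\varepsilon_t\perp\mathcal F_{t-1}$ for all $t$. By (4) and (5), this is equivalent to $\xi_t\perp\mathcal F_{t-1}$ for all $t$. ∎

We must therefore deduce the infinite system (iii) from the finite system (ii).

## 4. Identified points: proof of Theorem 2(a)

Let $\theta$ be identified and stationary. Define the decreasing family of spaces

$$\mathcal M_t=\operatorname{span}\{y_s\ (s\ge t-p),\ \ u_s\ (s\ge t-r),\ \ \varepsilon_s\ (s\ge t-q)\},$$

using finite linear combinations only. Direct sums below are algebraic.

**Step 1: the structure of $\mathcal M_t$.** Repeated use of (3) eliminates every $\varepsilon_s$ with $s\ge t$. Together with (R), this gives

$$\mathcal M_t=\mathcal R_t\oplus\operatorname{span}\{w_s:s\ge t\}.$$

Using (R) again,

$$\mathcal M_t\cap\mathcal F_{t-1}=\mathcal R_t,\qquad \mathcal M_t\cap\mathcal F_t=\mathcal R_t\oplus\operatorname{span}w_t.\tag{7}$$

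The last space has dimension $d+k$. It contains $\mathcal R_{t+1}$, which has dimension $d$. Adding $\operatorname{span}\{w_s:s>t\}$ to both shows that

$$\dim(\mathcal M_t/\mathcal M_{t+1})=k.\tag{8}$$

**Step 2: the rank count.** Let

$$\mathcal H=\{v\in\mathcal M_q\cap\mathcal F_0:\ v\perp y_t\ (t>q-p),\ \ v\perp u_t\ (t>q-r)\}.$$

The space $\mathcal F_0$ has codimension $kq$ in $\mathcal F_q$. Hence (7) gives

$$\dim(\mathcal M_q\cap\mathcal F_0)\ge d+k-kq=mp+l(r-q)+k.$$

On $\mathcal F_0$, the orthogonality requirements defining $\mathcal H$ amount to $\rho$ linear conditions. The hypothesis on $\rho$ therefore yields

$$\dim\mathcal H\ge k.\tag{9}$$

**Step 3: $\mathcal H\perp\varepsilon_t$ for all $t\ge1$.** Fix $v\in\mathcal H$. Put $c_t=E[\varepsilon_tv]$ for $t\ge1$ and $c_t=0$ for $t\le0$. Let $g_t=\sum_{i=0}^qC_ic_{t-i}$.

For $t>q$, equation (1) and the definition of $\mathcal H$ give

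$$g_t=E[(A(z)y_t-B(z)u_t)\,v]=0.$$

So $g$ is supported on $\{1,\dots,q\}$, and $c_t=\sum_{s=1}^q\Psi_{t-s}g_s$, with $\Psi_j=0$ for $j<0$. Consequently,

$$\sum_{t\ge1}c_t'\Lambda c_t=\sum_{s=1}^qg_s'\sum_{j\ge0}\Psi_j'\Lambda c_{s+j}=\sum_{s=1}^qg_s'\,E[\xi_sv].\tag{10}$$

For $1\le s\le q$ we have

$$v\in\mathcal M_q\cap\mathcal F_0\subset\mathcal M_s\cap\mathcal F_{s-1}=\mathcal R_s.$$

By Lemma 5(ii), the right side of (10) vanishes. Since $\Lambda\succ0$, every $c_t$ is zero.

**Step 4: the remaining equations.** By its definition and Step 3, $\mathcal H$ is orthogonal to every generator of $\mathcal M_{q+1}$. Thus (8) and (9) give $\mathcal M_q=\mathcal H\oplus\mathcal M_{q+1}$.

Let $\mathcal H_j$ be $\mathcal H$ shifted forward by $j$ periods. Then

$$\mathcal M_t=\mathcal H_{t-q}\oplus\mathcal M_{t+1},\qquad\mathcal H_j\subset\mathcal F_j,\qquad\mathcal H_j\perp\varepsilon_t\quad(t>j).$$

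In particular, $\mathcal H_j\perp\xi_1$ for $j\le0$, by (4).

Let $x$ be a component of $w_s$ with $s\le0$. Then

$$x\in\mathcal M_s=\mathcal H_{s-q}+\dots+\mathcal H_{-q}+\mathcal M_1.$$

So $x=v+x_1$, where $v\in\mathcal F_0$, $v\perp\xi_1$ and $x_1\in\mathcal M_1$. It follows that $x_1\in\mathcal M_1\cap\mathcal F_0=\mathcal R_1$, so $x_1\perp\xi_1$ as well.

Hence $\xi_1\perp\mathcal F_0$, and $\theta$ is exact by Lemma 5(iii). ∎

## 5. Unidentified points: proof of Theorem 2(b)

If $\theta$ is a local minimum, then so is every sufficiently close point with the same residual. It therefore suffices to prove the first assertion. Zheng and Tang [14] exploit equivalent parameters in a similar way for non-minimal LQG controllers. Here we use the affine structure in Lemma 5(i).

**Step 1: a special direction.** Call a row $\nu=(\alpha,\beta,\gamma)$ of complex polynomials a *relation* if its three blocks have degrees at most $p,r,q$ and

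$$\alpha(z)y_t=\beta(z)u_t+\gamma(z)\varepsilon_t.$$

The rows of $G=(A,B,C)$ are relations. Let $\mathcal N$ be the space of relations vanishing at $z=0$. By Lemma 5(i), $\mathcal N\ne0$, and the points equivalent to $\theta$ are obtained by adding real elements of $\mathcal N$ to the rows of $G$.

Modulo $\mathcal F_{t-1}$ we have $\varepsilon_t=y_t$. So (R) forces $\alpha(0)=\gamma(0)$ and $\beta(0)=0$ in any relation. Every relation is therefore uniquely the sum of an element of $\mathcal N$ and a row $cG$, with $c\in\mathbb C^{1\times m}$.

If $\nu\in\mathcal N$, then $\nu/z$ is a relation. Thus $\nu/z=T\nu+c(\nu)G$ for a linear map $T:\mathcal N\to\mathcal N$. Choose an eigenvector, $T\nu=\lambda\nu$. Then

$$(1-\lambda z)\nu=z\,cG,\qquad c\ne0.$$

If $|\lambda|\ge1$, evaluation at $1/\lambda$ gives $cC(1/\lambda)=0$, contrary to stability. Hence $|\lambda|<1$ and

$$\nu=h\,cG,\qquad h(z)=\frac{z}{1-\lambda z}.$$

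**Step 2: the score in this direction.** On the equivalence class of $\theta$, the objects $\varepsilon$, $\varphi$ and $\Lambda$ do not change. By (6) and the hypothesis,

$$E[\varepsilon_t'\Lambda\,\tilde C(z)^{-1}\Delta\varphi_t]=0\tag{11}$$

for all $\Delta$ and all nearby points $\tilde\theta$ of the class.

The left side is linear in $\Delta$ and holomorphic in the coefficients of $\tilde C$. So (11) also holds for complex $\Delta$ and for nearby points of the complexified affine space. In particular, it holds at $G+x\nu$ for small $x\in\mathbb C^m$. There,

$$\tilde C=(I+h\,xc)C,\qquad\tilde C^{-1}=C^{-1}-C^{-1}\frac{h\,xc}{1+h\,cx}.$$

Choose $\Delta$ so that $c\Delta\varphi_t$ is a prescribed component $\varphi_{it}$ of $\varphi_t$. Subtracting (11) at $x=0$, we obtain

$$\sum_{j\ge1}(-cx)^{j-1}\,E\big[(h(z)^j\varphi_{it})\,\xi_t'\big]\,x=0.$$

Each homogeneous term in $x$ vanishes. Since $c\ne0$, it follows that

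$$E\big[(h(z)^j\varphi_{it})\,\xi_t\big]=0\tag{12}$$

for all $j\ge1$. Lemma 5(ii) gives (12) for $j=0$.

**Step 3: density.** The Möbius map $h$ sends the closed unit disc onto a closed disc, near which $h^{-1}$ is holomorphic. Expand $(h^{-1})^n$ in its Taylor series about the centre of that disc. This shows that $z^n$ is a uniform limit, on the unit circle, of polynomials in $h$.

Uniform convergence of filters implies $L^2$ convergence of their outputs. So (12) gives $\xi_t\perp\varphi_{t-n}$ for all $n\ge0$.

These regressors generate $\mathcal F_{t-1}$. This is immediate if $p\ge1$. If $p=0$, then $q\ge1$, since otherwise (R) would make $\theta$ identified, and we use $y=Bu+C\varepsilon$. Lemma 5(iii) now shows that $\theta$ is exact. ∎

## 6. Proofs of Theorem 1 and Corollary 3

Suppose the model is correctly specified. For $t>q$, applying $P_0$ to the true equation removes the noise:

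$$P_0y_t=-\sum_{i=1}^pA_{*i}P_0y_{t-i}+\sum_{i=1}^rB_{*i}P_0u_{t-i}.\tag{13}$$

If $l=0$, the space defining $\rho$ is thus spanned by $P_0y_t$ for $q-p<t\le q$. Hence $\rho\le mp$, and Theorem 2 gives Theorem 1(a) and (b).

In Corollary 3(i), the input recursion shows that all $P_0u_t$ with $t>q-r$ lie in the span of $\{u_t:q-r<t\le0\}$. With (13), this gives $\rho\le mp+l(r-q)$. In case (ii), the same inequality is the hypothesis. Theorem 2 applies in both cases.

**A stationary point that is not a global minimum.** Let $m=2$, and let $E_{ij}$ denote the matrix units. Prescribe $\Gamma_j=Ey_ty_{t-j}'$ by

$$\Gamma_0=I,\qquad\Gamma_1=\tfrac14E_{22},\qquad\Gamma_2=\tfrac14E_{12},\qquad\Gamma_j=0\quad(j\ge3).$$

The corresponding spectral density,

$$\begin{pmatrix}1&\frac14e^{2i\omega}\\ \frac14e^{-2i\omega}&1+\frac12\cos\omega\end{pmatrix},$$

is positive definite.

Put $N=E_{12}$. Then $\Gamma_j=N\Gamma_{j-1}$ for $j\ge2$. So $x_t=y_t-Ny_{t-1}$ is orthogonal to $\mathcal F_{t-2}$, and $x_t=e_t+Me_{t-1}$ for some matrix $M$.

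Since $N^2=0$, the processes $x$ and $y$ have the same past. The last equation is therefore the Wold representation of $x$. As $x$ has a positive definite spectral density, $I+Mz$ is stable. Thus VARMA$(1,1)$ is correctly specified.

Now take $A=C=I+Nz$ and the criterion $\log\det\Sigma$. Then $\varepsilon=y$, $\Lambda=I$ and $\xi_t=y_t-N'y_{t+1}$. Therefore

$$E\xi_ty_{t-1}'=\Gamma_1-N'\Gamma_2=0.$$

This point is stationary by Lemma 5(ii). It is not exact, because $\Gamma_1\ne0$. ∎

## 7. Scalar ARMAX: proof of Theorem 4

It suffices to study $V=E\varepsilon_t^2$. Let $\sigma^2=Ee_t^2$. Integrals are over the unit circle $z=e^{i\omega}$, with respect to $d\omega/2\pi$ unless another measure is shown. The residual is the sum of two uncorrelated processes:

$$\varepsilon_t=\frac{AC_*}{A_*C}\,e_t+\frac{AB_*-A_*B}{A_*C}\,u_t.\tag{14}$$

### 7.1 The case $q\le1$

In the direction $\theta_*-\theta$, differentiation gives $\dot\varepsilon=-(C_*/C)(\varepsilon-e)$. Since $e_t\perp\dot\varepsilon_t$,

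$$\dot V=-2\int\operatorname{Re}(C_*/C)\,d\mu_{\varepsilon-e},$$

where $\mu_{\varepsilon-e}$ is the spectral measure of $\varepsilon-e$.

Write $C=1-cz$ and $C_*=1-c_*z$, with $|c|,|c_*|<1$. Then

$$\operatorname{Re}(C_*\bar C)=1+cc_*-(c+c_*)\cos\omega>0.$$

So a stationary point has $\varepsilon=e$.

### 7.2 The case $p\le1$

Write $A=1-az$ and $A_*=1-a_*z$, with $a=a_*=0$ if $p=0$. At a stationary point, put

$$f=|A/A_*|^2,\qquad g=\frac{\sigma^2}{V}\,|C_*/C|^2.$$

Let $\mu$ be the spectral measure of $\varepsilon/\sqrt V$. It has mass one, and by (14) it dominates $fg\,d\omega/2\pi$. Hence

$$\int fg\le1.\tag{15}$$

Stationarity in $C$ gives $\int(z^j/C)\,d\mu=0$ for $1\le j\le q$. For every real polynomial $X$ of degree at most $q$, it follows that

$$\int(X/C)\,d\mu=X(0)=\int X/C.$$

The map $X\mapsto\operatorname{Re}(X\bar C)$ is injective on these polynomials, because $X/C$ is holomorphic on the closed disc and real at zero. By dimension, it is onto the cosine polynomials of degree at most $q$. So $g=\operatorname{Re}(X/C)$ for some such $X$, and

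$$\int fg^2\le\int g\,d\mu=\int g.\tag{16}$$

In the direction $(A_*-A,\,B_*-B,\,0)$ we have $\dot\varepsilon=(C_*/C)e-\varepsilon$. Stationarity and (14) give

$$\int g\operatorname{Re}(A/A_*)=1.\tag{17}$$

Now $|A|^2-\operatorname{Re}(A\bar A_*)=(a-a_*)(a-\cos\omega)$. If $|a|\ge1$, this is positive almost everywhere, and (17) contradicts (15). So $|a|<1$.

Direct expansion gives

$$\operatorname{Re}(A/A_*)=\alpha f+\beta,\qquad\alpha=\frac{1-a_*^2}{2(1-aa_*)}>0,\qquad\beta=\frac{1-a^2}{2(1-aa_*)}>0.$$

Divide by $f$ and integrate. The left side becomes $\int\operatorname{Re}(A_*/A)=1$, so $1=\alpha+\beta\int f^{-1}$. On the other hand, (15) and (17) give $1\le\alpha+\beta\int g$. Hence $\int f^{-1}\le\int g$. Together with (16), this yields

$$\int\frac{(fg-1)^2}{f}=\int fg^2-2\int g+\int f^{-1}\le0.$$

Thus $fg=1$. All of $A,A_*,C,C_*$ are stable with constant term one, so $0=\int\log(fg)=\log(\sigma^2/V)$. This proves (a).

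### 7.3 Construction of false minima

We start from a false minimum of an output-error problem, adapting examples of Söderström [11] and of Fan and Nayeri [4]. We extend it to every $r$ and then embed it in an ARMAX model.

**Step 1: the output-error problem.** Take $n=2$ for (b) and $n=3$ for (c). Put

$$F_*=(1+0.7z)^n,\qquad F_1=(1-0.7z)^n,\qquad\tau=\begin{cases}|F_*F_1|^2,&n=2,\\1,&n=3.\end{cases}$$

Inner products and norms with subscript $\tau$ are those of $L^2(\tau\,d\omega/2\pi)$.

Let $\mathcal D$ be the bounded open set of real stable polynomials $F$ with $\deg F\le n$ and $F(0)=1$. Define

$$\gamma(F)=\frac{\langle1/F_*,1/F\rangle_\tau}{\|1/F\|_\tau},\qquad J(F)=\min_{b\in\mathbb R}\Big\|\frac1{F_*}-\frac bF\Big\|_\tau^2=\|1/F_*\|_\tau^2-\gamma(F)^2.$$

Put $x=-0.49$. For $n=2$, the numerator of $\gamma(F_1)$ is $1+4x+x^2=-0.7199$. For $n=3$, it is

$$\sum_{j\ge0}\binom{j+2}{2}^2x^j=\frac{1+4x+x^2}{(1-x)^5}.$$

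In both cases $\gamma(F_1)<0<\gamma(F_*)$.

The numerator of $\gamma$ is bounded on $\mathcal D$. Indeed, the Fourier coefficients of $\tau/F_*$ decay geometrically, while the $j$th coefficient of $1/F$ is at most $\binom{j+n-1}{n-1}$ in modulus. By Fatou's lemma, the denominator tends to infinity at $\partial\mathcal D$, where $F$ has a zero on the circle.

It follows that $K=\{F\in\mathcal D:\gamma(F)\le\gamma(F_1)/2\}$ is compact. It contains $F_1$ and omits $F_*$, the only zero of $J$. On its boundary $\gamma=\gamma(F_1)/2$. Therefore

$$0<\min_KJ<\min_{\partial K}J.\tag{18}$$

**Step 2: arbitrary $r$.** Put $D=1$ if $r=1$. Otherwise put $D=1-\kappa z^{r-1}$ with $0<\kappa<1$. Define

$$J_D(F)=\min_{\deg X\le r-1}\Big\|\frac1{F_*}-\frac X{DF}\Big\|_\tau^2.$$

For $r=1$ this is $J$. For $r\ge2$, the functions $X/D$ form the span of $1$ and

$$\chi_j=\sqrt{1-\kappa^2}\,z^j/D,\qquad1\le j\le r-1.$$

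The $\chi_j$ are orthonormal in unweighted $L^2$. As $\kappa\uparrow1$ they tend to zero almost everywhere, and hence in $L^1$.

On $K$, the weight $\tau/|F|^2$ is uniformly bounded above and away from zero. So the $\tau$-Gram matrix of the $\chi_j/F$ is uniformly positive definite, while their inner products with $1/F_*$ and $1/F$ tend uniformly to zero. The projections of $1/F_*$ and $1/F$ onto their span therefore tend uniformly to zero.

Thus $J_D\to J$ uniformly on $K$. Fix $\kappa$ so close to one that $J_D$ satisfies (18) and $D$ is coprime to $F_*$.

**Step 3: embedding.** Choose coprime stable polynomials $U,W$ with constant term one and exact degrees $p-n$ and $q-n$. For $\delta>0$, take

$$A_*=UF_*,\qquad C_*=WF_*,\qquad B_*=\delta zD,\qquad\sigma^2=1.$$

Let the input have spectral density $\tau|W/D|^2$. In case (c) this equals one. The system is identified, because $\deg C_*=q$ and the three polynomials have no common zero.

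Write $B=\delta zX$. By (14), minimizing $V$ over $X$ gives $V_0+\delta^2V_1$, where

$$V_0(A,C)=\int\Big|\frac{AW}{UC}\Big|^2,\qquad V_1(A,C)=\min_{\deg X\le r-1}\Big\|\frac{W}{CD}\Big(\frac{AD}{A_*}-X\Big)\Big\|_\tau^2.$$

Both functions are continuous and independent of $\delta$.

We have $V_0\ge1$, with equality exactly on

$$Z=\{(UF,WF):F\in\mathcal D\}.$$

This is an open subset of an affine subspace of the $(A,C)$-space. On $Z$ we have $V_1=J_D(F)$.

Regard $K$ as a subset of $Z$. Let $K'$ be the product of $K$ with a closed ball about zero in a complementary subspace. Choose the ball so small that $A,C$ are stable and $V_1>0$ on $K'$. Every minimizer of $V_0+\delta^2V_1$ on $K'$ satisfies

$$(V_0-1)+\delta^2V_1\le\delta^2\min_KJ_D.$$

As $\delta\to0$, every limit point of such minimizers therefore lies in $K$ and minimizes $J_D$ there. By (18) for $J_D$, it is interior to $K'$.

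For small $\delta$, all minimizers on $K'$ are consequently interior. Each of them, with its optimal $B$, is a local minimum of $V$ with $V>1=V(\theta_*)$.

Finally, for this $\delta$ the minimum over $K'$ is strictly greater than one and strictly smaller than the minimum over $\partial K'$. Both inequalities survive small perturbations of $(A_*,B_*,C_*)$. In particular, $A_*$ and $C_*$ may be taken coprime. ∎

## 8. Two consequences

### Finite samples

Let $l=0$. Let $L_T$ be the log determinant of the sample second-moment matrix of the residuals, computed from $y_1,\dots,y_T$ with zero initial values.

**Corollary 6.** *Let $y$ be strictly stationary and ergodic. Suppose the model is correctly specified and $\theta_*$ is identified. Let $K\subset\Theta$ be any compact set of identified points with $\theta_*$ in its interior. Almost surely, for all large $T$, $L_T$ has exactly one stationary point in $K$. This point minimizes $L_T$ on $K$ and converges to $\theta_*$.*

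*Proof.* The coefficients of $C^{-1}A$ and of its first two parameter derivatives decay geometrically, uniformly on $K$. The ergodic theorem therefore gives $L_T\to L$ almost surely, uniformly on $K$ together with two derivatives.

By (2), the second derivative of $L$ at $\theta_*$ in a direction $\Delta\ne0$ is $2E[\dot\varepsilon_t'\Sigma_*^{-1}\dot\varepsilon_t]$. This is positive by Lemma 5(i). So for large $T$, $L_T$ is strictly convex on a fixed small ball about $\theta_*$ and has its minimum over $K$ inside that ball.

By Theorem 1(b), $\nabla L$ is bounded away from zero on the rest of $K$. The same is eventually true of $\nabla L_T$. Since the ball can be arbitrarily small, the claim follows. ∎

### Rational expectations models

Consider the models of [1] with as many shocks as observables:

$$\sum_{i=-n}^pM_iE_ty_{t-i}=N(z)\eta_t,\qquad\deg N\le p,\qquad E\eta_t\eta_t'=I.$$

Let $\Omega$ consist of the pairs $(M,N)$ with the following two properties.

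1. $M(z)=\sum M_iz^i$ factors as $M_-M_+$, where $M_+(z)$ and $M_-(1/z)$ are stable polynomials and $M_-(\infty)=I$.
2. The polynomial part $N_+=[M_-^{-1}N]_+$ is stable.

We use two known facts. The unique stationary solution satisfies $M_+(z)y_t=N_+(z)\eta_t$ (Onatski [9]). The map $(M,N)\mapsto(M_-,M_+,N_+)$ is a homeomorphism from $\Omega$ onto the set of all such triples of degrees at most $n,p,p$ [1, Appendix A].

**Corollary 7.** *If the data come from a point of $\Omega$, every local maximum of the limiting Gaussian likelihood on $\Omega$ is global.*

*Proof.* Put

$$S=M_+(0)^{-1}N_+(0),\qquad A=M_+(0)^{-1}M_+,\qquad C=M_+(0)^{-1}N_+S^{-1}.$$

Then $(M_-,M_+(0),S,A,C)$ are product coordinates on $\Omega$. The limiting criterion is

$$\log\det(SS')+\operatorname{tr}\big((SS')^{-1}\Sigma(A,C)\big).$$

At a local minimum, Theorem 1 with $\Lambda=(SS')^{-1}$ gives $\Sigma(A,C)=\Sigma_*$. Stationarity in $S$ then gives $SS'=\Sigma_*$, which is the global minimum. ∎

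## 9. Scope

The theorems concern the parametrization (1) with unrestricted coefficients. They do not cover general echelon forms or cross-equation restrictions. They also do not prevent a descent algorithm from approaching the boundary of $\Theta$ or diverging to infinity. For white inputs, Corollary 3 excludes false minima when $r\ge q$, and Theorem 4(c) exhibits one with $r=q-2$. The case $r=q-1$ is not decided here.
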